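\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Wit}{\mathrm{Wit}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Range and lifts of projective elliptic genera]{The range of projective elliptic genera and their lifts to elliptic cohomology}
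\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J26, 55N34, Secondary 57R20, 57R75, 11F11}
\keywords{Projective elliptic genera, Witten genus, topological modular forms, Weil pairing}

\begin{abstract}
Han and Mathai proved that the projective elliptic genera of an oriented manifold with a projective vector bundle are rational modular forms when the first rational Pontryagin classes of the two agree. We determine exactly which modular forms occur. In particular we compute the range of the Witten genus on oriented manifolds with torsion $p_1$. We also settle, for the bordism spectrum of such pairs, their question of lifting the genera to elliptic cohomology. There is no lift to $tmf$, even after localizing at a prime. For bundles twisted by $n$-th roots of unity there is a lift to the $K$-localization of $tmf[1/2n]$. This is optimal: a lift in all ranks to an elliptic spectrum with noetherian torsion-free coefficients forces $2n$ to be invertible and excludes supersingular fibres.
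\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Witten genus $W(M)$ of a closed oriented manifold \cite{W} is a rational modular form as soon as $p_1(M)$ is torsion \cite{Z}. For string manifolds this statement has two strong refinements. The genus is induced by a map of spectra $MString\to tmf$ \cite{AHS,AHR}. Its range is also known, because this map is surjective on homotopy groups, as announced by Hopkins and Mahowald \cite{Ho} and proved by Devalapurkar \cite{De}. For example, the multiples of the discriminant which occur form the group $24\Z\Delta$. Lin--Yamashita \cite{LY} and Bauer--Yamashita \cite{BY} have recently obtained lifting and surjectivity theorems for the two-variable elliptic genus of $SU$-manifolds.

Han and Mathai \cite{HM} attached four $q$-series $PEll$, $PEll_1$, $PEll_2$, $PEll_3$ to a closed oriented $4r$-manifold $Z$ with a projective complex vector bundle $E$ of rank $l$, and interpreted them through the fractional index theorem \cite{MMS}. Their main theorem says that these {\em projective elliptic genera} are rational modular forms if
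\begin{equation}\label{adm}
p_1(TZ)=\mathfrak p_1(E)\quad\text{in }H^4(Z,\Q).
\end{equation}
We call such a pair $(Z,E)$ {\em admissible}. They suggested that $PEll$ should lift to some version of elliptic cohomology. The prospect of a fractional $\sigma$-orientation is raised again by Han, Huang and Mathai \cite{HHM}.

In this paper we determine the range of these genera and their possible lifts, under the hypothesis (\ref{adm}) alone. Since $PEll_1$ and $PEll_3$ are modular transforms of $PEll_2$, it suffices to consider $PEll$ and $PEll_2$.

The range is described in Theorem \ref{range}. For each even $l\ge4$, the values of $PEll$ are {\em all} rational modular forms of weight $2r-l$ over $SL(2,\Z)$. For each $l\geq7$, the values of $PEll_2$ are exactly the rational modular forms of weight $2r$ over $\Gamma^0(2)$ whose constant term lies in $2^{-3r-\nu(r!)}\Z$, where $\nu$ is the $2$-adic valuation. We can also fix the twist. Call $E$ {\em $n$-projective} if its structure group is $U(l)/\mu_n$. As $(Z,E)$ runs through the admissible pairs with $E$ $n$-projective and $2r-l=k$, the values of $PEll$ fill exactly $\cW_k[1/n]$. Here $\cW_k$ is the weight $k$ part of
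\begin{equation}\label{defW}
\cW=\Z[\tfrac12][E_4,E_6,\Delta]\ \cap\ \bigoplus_{i,j\ge0}\Z_{(2)}\,\frac{(E_4/32)^i\,(E_6/64)^j}{i!\,j!}.
\end{equation}
The ring $\cW$ itself is the range of the Witten genus on oriented manifolds with torsion $p_1$. For a single triple $(n,r,l)$ we find the ranges of both genera exactly when $n=1$. For $n>1$ we find them up to a finite index dividing a power of $n$, and we do not compute that index.

The lifts are described in Theorem \ref{lift}. Their source is the bordism spectrum $\bM_{n,l}$ of admissible pairs. We construct a lift
$$\bM_{n,l}\longrightarrow\Sigma^{2l}L_K\big(tmf[1/2n]\big)$$
of $PEll$, where $L_K$ is Bousfield localization at complex $K$-theory, and a similar lift of $PEll_2$. The localization cannot be removed: for no prime $p$ is $PEll$ induced by a map of spectra to $\Sigma^{2l}tmf_{(p)}$. This holds even for $p\nmid 6n$, when every value of the genus lies in $\pi_*tmf_{(p)}$. More precisely, consider an elliptic spectrum under $tmf$ with noetherian torsion-free coefficients. It receives lifts in all ranks if and only if $2n$ is invertible and its curve has no supersingular fibre.

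Several ingredients have earlier sources. The insensitivity of $p$-adic $K$-theory to string structures comes from \cite{AH} and is used in \cite{La,AHR}. Our obstruction is a Weil pairing. The relation of that pairing to $K(\Z,3)$ and the $\sigma$-orientation is due to Ando and Strickland \cite{AS}, and Ando and French \cite{AF} interpret it as discrete torsion. The arithmetic model for the distinction between ordinary and supersingular curves is the $p$-adic sigma function of Mazur and Tate \cite{MT}. At the prime $3$, Devalapurkar \cite{De} lifts $\Delta$ to the Adams--Novikov $0$-line of $MString$, which is close to our realization of $\Delta$. The $2$-adic denominators in (\ref{defW}) are of the kind conjectured by Bunkova \cite{Bu} for the Weierstrass sigma function. The range of the Ochanine genus on oriented manifolds was found in \cite{CCLOS}.

Section 1 recalls the genera and reduces admissibility, up to bordism, to a condition on characteristic numbers. Section 2 computes the range. Section 3 constructs the lifts and the obstruction. The Appendix collects the facts on elliptic functions that we use.

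\section{Projective elliptic genera and bordism}

In this section we fix notation and describe the bordism classes of admissible pairs. Manifolds are closed, smooth and oriented, but need not be connected.

\subsection{Projective vector bundles}
Let $G_{n,l}=U(l)/\mu_n$, and let $G_{n,0}$ be the trivial group. An {\em $n$-projective bundle} $E$ of rank $l$ is a principal $G_{n,l}$-bundle. It is also $n'$-projective for every multiple $n'$ of $n$. The map $BU(l)\to BG_{n,l}$ has fibre $B\mu_n$, so it is a $\Z[1/n]$-homology isomorphism. Hence $E$ has rational Chern classes, with formal roots $y_1,\dots,y_l$, and $\mathfrak p_1(E)=\sum y_j^2$. For example, if $L$ is a line bundle and $V$ is a vector bundle, then $L^{1/n}\otimes V$ is $n$-projective. Its roots are those of $V$ shifted by $c_1(L)/n$. On $\CP^m$ we write $\cO(a/n)$ for $\cO(a)^{1/n}$.

In \cite{HM}, $E$ is associated with a principal $PU(N)$-bundle $Y$. Lifting the transition functions of $Y$ to $SU(N)$ makes $E$ an $N$-projective bundle. We always use the curving given by this reduction, so that the twisted Chern character is rational and equals $\sum e^{y_j}$. Conversely, every $n$-projective $E$ of positive rank arises in this way. One takes for $Y$ the projective frame bundle of $E\otimes((\det E)^{-n}\oplus\C^{nl-1})$, which has trivial determinant.

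\subsection{The genera}
Write $p(TZ)=\prod(1+x_i^2)$. In terms of the theta quotients $\psi,\psi_2$ of the Appendix, the definitions of \cite{HM} read
\begin{equation}\label{def}
PEll(Z,E)=\int_Z\prod_i\frac{x_i}{\psi(x_i)}\prod_j\psi(y_j),\qquad
PEll_2(Z,E)=\int_Z\prod_i\frac{x_i}{\psi(x_i)}\prod_j\psi_2(y_j).
\end{equation}
The first vanishes for odd $l$, so we have dropped a sign $(-1)^l$. For $l=0$ both equal $W(Z)$.

Put $\lambda=p_1(TZ)-\mathfrak p_1(E)$. Let $\Wit$ be the multiplicative class in the rational Pontryagin classes with characteristic series $x/\sigma(x)$. Since $\psi(x)=e^{E_2x^2/24}\sigma(x)$ and $\psi_2=\psi/f$, an admissible pair satisfies
\begin{equation}\label{formula}
\begin{aligned}
PEll(Z,E)&=\int_Z\Wit(TZ-E_\R)\,c_l(E),\\
PEll_2(Z,E)&=\int_Z\Wit(TZ-E_\R)\prod_j\frac{y_j}{f(y_j)}.
\end{aligned}
\end{equation}
Thus $PEll\in\Q[E_4,E_6]$ has weight $2r-l$, and $PEll_2\in\Q[\delta,\eps]$ has weight $2r$. The other two genera are determined by
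$$PEll_1(-1/\tau)=2^l\tau^{2r}PEll_2(\tau),\qquad PEll_3(\tau)=PEll_2(\tau+1).$$
This is \cite[Theorem 1.1]{HM} with two normalizations corrected: there the weight of $PEll$ is printed as $2r$, and the factor $2^l$ is omitted.

\subsection{Admissible bordism classes}
Let $\cB_{n,l}$ be the homotopy fibre of
$$\lambda:BSO\times BG_{n,l}\longrightarrow K(\Q,4).$$
Let $\bM_{n,l}$ be the Thom spectrum of $-T$ over $\cB_{n,l}$, where $T$ is the universal bundle of virtual rank zero on $BSO$. Then $\pi_{4r}\bM_{n,l}$ is the bordism group of admissible pairs with a chosen null-homotopy of $\lambda$. For $l=0$ we write $\cB_0$ and $\bM_0$.

Call a class in $\Omega_*^{SO}(BG_{n,l})$, or in a localization of this group, {\em admissible} if it pairs to zero with the ideal $(\lambda)\subset H^*(BSO\times BG_{n,l},\Q)$.

\begin{lemma}\label{bordism}
Every admissible class in $\Omega_{4r}^{SO}(BG_{n,l})$ contains an admissible pair.
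\end{lemma}

\begin{proof}
The fibre $K(\Q,3)$ of $\cB_{n,l}\to BSO\times BG_{n,l}$ has the mod $p$ homology of a point for every $p$. So the cofibre $\mathbf Q$ of $\bM_{n,l}\to MSO\wedge (BG_{n,l})_+$ is connective and has no mod $p$ homology. It is therefore rational, and $\pi_*\mathbf Q=H_*(\mathbf Q,\Q)$. Since $\lambda$ is not a zero divisor, the Gysin sequence gives
\begin{equation}\label{ratB}
H^*(\cB_{n,l},\Q)=H^*(BSO\times BG_{n,l},\Q)/(\lambda).
\end{equation}
Hence the rational Hurewicz image of an admissible class comes from $H_*(\bM_{n,l},\Q)$. The class then maps to zero in $\pi_*\mathbf Q$, so it lifts to $\pi_*\bM_{n,l}$.
\end{proof}

\section{The range of the projective elliptic genera}

In this section we compute the range. We first treat ordinary bundles, away from $2$ and then at $2$, and afterwards introduce the twist.

\subsection{Statement}
Let $I(n,r,l)$ and $I_2(n,r,l)$ be the sets of values of $PEll$ and $PEll_2$ on admissible pairs with $\dim Z=4r$ and $E$ $n$-projective of rank $l$. They are finitely generated abelian groups. By Lemma \ref{bordism}, they and their localizations may be computed on admissible classes.

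Consider the divided power algebras, graded by weight,
$$\cD=\bigoplus_{i,j}\Z_{(2)}\frac{\alpha^i\beta^j}{i!\,j!},\qquad
\cD'=\bigoplus_{i,j}\Z_{(2)}\frac{\delta^i\gamma^j}{i!\,j!},\qquad\text{where }
\alpha=\frac{E_4}{32},\quad\beta=\frac{E_6}{64},\quad\gamma=\frac\eps2 .$$
Put
$$\cW=\MF_*(\Z[\tfrac12])\cap\cD,\qquad
\cV=\Z[\tfrac12][\delta,\eps]\cap\cD'=\bigoplus_{i,j}\Z\,\frac{\delta^i\eps^j}{2^{\,j+\nu(i!j!)}}.$$

\begin{theorem}\label{range}
(i) For every even $l\ge4$ we have $\bigcup_nI(n,r,l)=\MF_{2r-l}(\Q)$. For every $l\ge7$, the set $\bigcup_nI_2(n,r,l)$ consists exactly of the rational modular forms of weight $2r$ over $\Gamma^0(2)$ with constant term in $2^{-3r-\nu(r!)}\Z$.

(ii) For every $n\geq 1$ and every weight $k$,
$$\bigcup_{2r-l=k}I(n,r,l)=\cW_k[1/n].$$

(iii) For all $n$ and $r$,
\begin{align*}
\cW_{2r-l}&=I(1,r,l)\subset I(n,r,l)\subset\cW_{2r-l}[1/n]&&(l\ge0),\\
\cV_{2r}&=I_2(1,r,l)\subset I_2(n,r,l)\subset\cV_{2r}[1/n]&&(l\ge1).
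\end{align*}
\end{theorem}

We begin with three reductions. First, the map $\Omega^{SO}_*(BU(l))\to\Omega_*^{SO}(BG_{n,l})$ preserves characteristic numbers and is an isomorphism after inverting $n$. Hence
\begin{equation}\label{red1}
I(1,r,l)\subset I(n,r,l)\subset I(1,r,l)[1/n],
\end{equation}
and likewise for $I_2$.

Second, for even $l$,
\begin{equation}\label{red2}
I(1,r,l)=I(1,r-l/2,0),
\end{equation}
where the right side is zero if $l>2r$. Indeed, let $(Z,E)$ be admissible with $E$ an ordinary bundle, and let $M$ be the zero set of a transverse section. Then $TM=(TZ-E_\R)|_M$, so $p_1(M)$ is torsion and $PEll(Z,E)=W(M)$ by (\ref{formula}). Conversely, suppose $p_1(M)$ is torsion. Then $M\times(\CP^1)^l$, with the sum of the $l$ hyperplane bundles, is admissible and has genus $W(M)$.

Third, adding trivial summands gives
\begin{equation}\label{red3}
I_2(1,r,1)\subset I_2(1,r,l)\qquad(l\ge1).
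\end{equation}

We will also use that the product with a manifold $M$ with torsion $p_1$ preserves admissibility and multiplies both genera by $W(M)$.

\subsection{The odd primes}
We construct admissible classes from a substitute for the $\wp$-function with coefficients in the bordism ring.

\begin{proposition}\label{odd}
We have $I(1,r,0)[\frac12]=\cW_{2r}[\frac12]$, and $I_2(1,r,l)[\frac12]=\cV_{2r}[\frac12]$ for $l\ge1$.
\end{proposition}

\begin{proof}
The right sides consist of all modular forms of the relevant type with Fourier coefficients in $\Z[\frac12]$. By (\ref{def}), each Fourier coefficient of the genera in question is $\int_Z\hat A(Z)\Ch(\xi)$ for some $\xi\in K(Z)$. Such numbers lie in $\Z[\frac12]$ on any oriented manifold \cite[\S25]{BH}. This proves the inclusions $\subset$.

Let $\Omega=\Omega_*^{SO}[\frac12]$, a torsion-free ring. Define the odd series $u=u(y)$ over $\Omega\otimes\Q$ by
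$$y=\sum_{m\ge0}[\CP^{2m}]\frac{u^{2m+1}}{2m+1}.$$
Give $u$ and $y$ dimension $-2$, so that all the series over $\Omega$ below are homogeneous. For an odd series $v(y)=y+\cdots$ over a $\Q$-algebra, the genus $\varphi_v$ with characteristic series $x/v(x)$ carries $u(y)$ to $v(y)$ \cite[\S1.6]{HBJ}. Since $dy/du$ is a unit of $\Omega[[u^2]]$, the derivation $'=d/dy$ preserves $\Omega((u))$. Put
$$P=-(u'/u)'=u^{-2}+\cdots\in\Omega((u^2)).$$
Its image under $\varphi_v$ is $P_v=-(v'/v)'$. In particular $P_\sigma=\wp$, and replacing $v$ by $ve^{cy^2}$ replaces $P_v$ by $P_v-2c$.

{\em Rank zero.} Subtracting polar terms one at a time, we find unique $a_2,a_4,a_6\in\Omega$ with
$$(P'/2)^2=P^3+a_2P^2+a_4P+a_6+O(u^2).$$
Let $z\in\Omega$ be one of the standard invariants $c_4,c_6,\Delta$ of the cubic $Y^2=X^3+a_2X^2+a_4X+a_6$. These are integer polynomials in the $a_i$, and they are unchanged by translations of $X$ \cite[III.1]{Si}. Therefore
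$$\varphi_{ve^{cy^2}}(z)=\int_ze^{-cp_1}\prod_i\frac{x_i}{v(x_i)}$$
does not depend on $c$. Differentiate at $c=0$, and take the coefficients of $x/v(x)$ to be indeterminates. The coefficients of $\prod x_i/v(x_i)$ then run through a basis of $H^*(BSO,\Q)$, so $z$ is admissible.

For $v=\sigma$ the cubic is $Y^2=X^3-\frac{g_2}4X-\frac{g_3}4$, whose invariants are $E_4,-E_6,\Delta$. These are the Witten genera of our three classes, and they generate $\MF_*(\Z[\frac12])$. This proves the first assertion.

{\em Rank one.} Let $\Phi=\sum_m\Phi_mu^{-m}\in\Omega((u^2))$ be a monomial in $A=P''/2$ and $B=(P'/2)^2$. Put
$$z_\Phi=\sum_{m\ge0}\Phi_m\cdot[\CP^m,\cO(1)]\in\Omega_*^{SO}(BU(1))[\tfrac12].$$
Let $\Phi_v$ be the image of $\Phi$ under $\varphi_v$. For any power series $h(y)$,
$$\int_{z_\Phi}h(y)\prod_i\frac{x_i}{v(x_i)}=\sum_{m\ge0}\varphi_v(\Phi_m)\Res_{y=0}\frac{h\,dy}{v^{m+1}}=\Res_{y=0}\frac{h\,\Phi_v\,dy}{v}.$$
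Multiplying both $v$ and $h$ by $e^{cy^2}$ leaves the right side unchanged and multiplies the integrand on the left by $e^{-c\lambda}$. As before, it follows that $z_\Phi$ is admissible. Taking $v=\sigma$ and $h=\sigma/f$ gives
$$PEll_2(z_\Phi)=\Res_{y=0}\Phi_\sigma\,dy/f.$$

With $X=f^{-2}$, equation (\ref{cubic}) gives
$$A_\sigma=3X^2-4\delta X+\eps,\qquad B_\sigma=X^3-2\delta X^2+\eps X.$$
Changing the variable from $y$ to $f$ shows that $\Res X^m\,dy/f$ is the coefficient of $w^m$ in $(1-2\delta w+\eps w^2)^{-1/2}$. For $m=0,\dots,5$ these coefficients are
$$1,\quad\delta,\quad\frac{3\delta^2-\eps}2,\quad\frac{5\delta^3-3\delta\eps}2,\quad\frac{35\delta^4-30\delta^2\eps+3\eps^2}8,\quad\frac{63\delta^5-70\delta^3\eps+15\delta\eps^2}8.$$
Put $\kappa=\delta^2-\eps$. For $\Phi=1,A,B,A^2,AB$ we obtain the values
\begin{equation}\label{values}
1,\qquad\frac\kappa2,\qquad-\frac{\delta\kappa}2,\qquad\frac{\kappa(16\delta^2+11\kappa)}8,\qquad-\frac{\delta\kappa^2}8 .
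\end{equation}
The class $[\CP^2,\cO(1)]+[\CP^1\times\CP^1,\cO(1,1)]$ has $\int p_1=\int y^2=3$, so it is admissible. Its genus is $\delta$, because $y/f=1+\delta y^2/3+\cdots$.

We claim that $\delta$ and the forms (\ref{values}) generate $\Z[\frac12][\delta,\kappa]$ as a module over $\MF_*(\Z[\frac12])$. By Nakayama's lemma and induction on the weight, it suffices to check this modulo $(p,E_4,E_6,\Delta)$ for each odd prime $p$. By (\ref{E46}),
$$E_4=16(\delta^2+3\kappa),\qquad E_6=64\delta(\delta^2-9\kappa),\qquad\Delta=64\kappa(\delta^2-\kappa)^2 .$$
For $p\ge5$ the quotient is spanned by $1,\delta,\kappa$. For $p=3$ it is $\mathbb F_3[\delta,\kappa]/(\delta^2,\kappa^3)$, and our six forms reduce to a basis. The claim follows. Together with the rank zero case and (\ref{red3}), it proves the second assertion.
\end{proof}

\subsection{The prime $2$}
Here the range can be read off from the coefficients of the integrands. We use repeatedly that $2^m/m!\in2\Z_{(2)}$ for $m\ge1$.

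\begin{lemma}\label{mod2}
(a) After setting $p_1=0$, the class $\Wit$ lies in $\cD[[p_2,p_3,\dots]]$, and
$$\Wit\equiv\exp(\alpha p_2+\beta p_3)\pmod{2\cD}.$$
(b) The series $y/f(y)$ lies in $\cD'[[y^2]]$, and $y/f(y)\equiv\exp(\delta y^2+\gamma y^4)\pmod{2\cD'}$.

\noindent (c) We have $\cD\subset\cD'$, and $\alpha^j/j!\equiv\gamma^j/j!\pmod{2\cD'}$ for all $j$.
\end{lemma}

\begin{proof}
(a) Write $x^2\wp(x)=F(x^2)$ with $F(w)=1+\sum_{k\ge2}b_kw^k$. The differential equation of $\wp$ becomes
$$\Big(F-w\frac{dF}{dw}\Big)^2=F^3-\frac{2\alpha}3w^2F+\frac{2\beta}{27}w^3 .$$
The coefficient of $w^k$ expresses $(2k+1)b_k$ as an integer polynomial in $2\alpha/3$, $2\beta/27$ and the earlier $b_i$. Hence $b_k\in\Z_{(2)}[2\alpha,2\beta]$, with $b_2=2\alpha/15$ and $b_3=-2\beta/189$. Since $\wp=-(\log\sigma)''$,
$$\log\Wit=\sum_{k\ge2}\frac{b_k\,s_k}{2k(2k-1)},\qquad s_k=\sum_ix_i^{2k}.$$
When $p_1=0$ we have $s_2=-2p_2$ and $s_3=3p_3$. So the first two terms are $-\alpha p_2/45$ and $-\beta p_3/945$. It suffices to show that each term with $k\ge4$ has coefficients in $2\cD$.

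Let $2i+3j=k\ge4$ and $m=i+j$, so that $m\ge2$ and $k\le3m$. Up to a $2$-adic unit, $(2\alpha)^i(2\beta)^j/2k$ equals $2^e\alpha^i\beta^j/(i!j!)$, where
$$e=m+\nu(i!j!)-1-\nu(k).$$
If $i=j=1$, then $e=1$. Otherwise $\nu(i!j!)\ge1$, and so $e\ge m-\nu(k)$. If $k$ is not a power of $2$, then $2^{\nu(k)}\le k/3\le m$, which gives $e\ge1$. If $k$ is a power of $2$, then $k\le3m<2^{m+1}$ gives $e\ge0$, and in this case $s_k\equiv p_1^k=0\pmod2$. This proves (a).

(b) Put $\xi=\delta f^2-\gamma f^4$. By (\ref{jacobi}),
$$\frac{dy}{df}=(1-2\xi)^{-1/2}=\sum_{m\ge0}1\cdot3\cdots(2m-1)\,\frac{\xi^m}{m!}.$$
Integration divides the coefficients by odd numbers. Thus $y=f\,J(f^2)$, where $J(w)\in\cD'[[w]]$ and $J(w)\equiv\exp(\delta w+\gamma w^2)$ modulo $2\cD'$. Inverting this series gives $f\in y\cD'[[y^2]]$. Moreover $J(w)^2\equiv\exp(2\delta w+2\gamma w^2)\equiv1$, so $f^2\equiv y^2$. Hence $y/f=J(f^2)\equiv J(y^2)$.

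(c) By (\ref{E46}), $\alpha=2\delta^2-3\gamma$ and $\beta=2(9\delta\gamma-4\delta^3)$. Both assertions follow from the binomial theorem.
\end{proof}

\begin{proposition}\label{two}
We have $I(1,r,0)_{(2)}=\cD_{2r}$, and $I_2(1,r,l)_{(2)}=\cD'_{2r}$ for $l\ge1$.
\end{proposition}

\begin{proof}
Define $p_i'$ by $\sum p_i'=p(TZ)/\prod(1+y_j^2)$. The $p_i'$ and the Chern classes $c_j$ are polynomial generators of $\Z[p_i,c_j]$, and $p_1'=\lambda$. Set $p_1'=0$ and write the integrands of $W$ and $PEll_2$ in (\ref{formula}) in the remaining generators. By Lemma \ref{mod2}, their coefficients lie in $\cD$ and $\cD'$ respectively. Characteristic numbers are integers, so the inclusions $\subset$ follow.

Now let $l\le1$. We claim that every $\Z_{(2)}$-valued system of characteristic numbers is realized in $\Omega^{SO}_{4r}(BU(l))_{(2)}$. To see this, consider the classes $[\CP^m,\cO(1)]\times\prod_a\CP^{2k_a}$, with $m=0$ if $l=0$. Pair them with the products of a power of $y$ and a monomial symmetric function of the $x_i^2$. In a suitable order the matrix is triangular, with odd diagonal entries $\prod_a(2k_a+1)$, as in \cite[\S16]{MS}. This proves the claim.

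In particular, we may give one monomial not involving $p_1'$ the value $1$ and all other monomials the value $0$. So every coefficient of the integrand is the genus of an admissible $2$-local class.

For $l=0$, the coefficient of $p_2^ip_3^j$ is congruent to $\alpha^i\beta^j/(i!j!)$ modulo $2\cD$. For $l=1$, the coefficient of $y^{2i}(p'_2)^j$ is congruent modulo $2\cD'$ to
$$\frac{\gamma^j}{j!}\sum_{0\le h\le i/2}\frac{\delta^{i-2h}\gamma^h}{(i-2h)!\,h!}.$$
This is $\delta^i\gamma^j/(i!j!)$ plus multiples of basis elements with a higher power of $\gamma$. By Nakayama's lemma the coefficients span $\cD$ and $\cD'$ respectively. The case $l>1$ follows from (\ref{red3}).
\end{proof}

\subsection{Twisted bundles}

\begin{proof}[Proof of Theorem \ref{range}]
Part (iii) follows from Propositions \ref{odd} and \ref{two}, together with (\ref{red1}) and (\ref{red2}).

(ii) By (iii), it remains to prove the inclusion $\supset$ for $n\ge2$. Take $m\ge1$ with $m\equiv n+1\pmod2$, and put $l=n^2m$. Then $l$ is even, $l-m-1\ge n$, and $l-m-1\equiv n\pmod2$. So we can choose $t_1,\dots,t_l\in\{0,\pm1\}$ with
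$$\sum t_j=n,\qquad\sum t_j^2=l-m-1.$$
Then $\sum(t_j+1/n)^2=l+1$. Hence the $n$-projective bundle $E=\bigoplus_j\cO(t_j+1/n)$ on $\CP^l$ is admissible, and
$$PEll(\CP^l,E)=\int_{\CP^l}c_l(E)=n^{-l}\prod_j(nt_j+1).$$
The numerator is prime to $n$. The group $I(n,l/2,l)$ also contains $1$, so it contains $n^{-l}$. Taking products with manifolds with torsion $p_1$, we realize all of $n^{-l}\cW_k$. As $l$ is unbounded, (ii) follows.

(i) Let $l\ge4$ be even. Choose a rank $l$ bundle $V$ on $S^{2l-2}$ with $c_{l-1}(V)\ne0$. For $\rho\in\Q$, the pair $(\CP^1\times S^{2l-2},\cO(\rho)\boxtimes V)$ is admissible, because $H^4=0$. Its genus is $\rho\int c_{l-1}(V)$, an arbitrary rational number. Taking products as above gives $\Q\cdot\cW_{2r-l}=\MF_{2r-l}(\Q)$.

The constant term of $PEll_2(Z,E)$ is $\int_Z\hat A(Z)$, which lies in $2^{-3r-\nu(r!)}\Z$ \cite{AtH}. (The $2$-primary bound also follows from Lemma \ref{mod2}(b) at $q=0$.) By (iii), the form $\delta^r/2^{\nu(r!)}$ is a value, and its constant term generates this group. The set $\bigcup_nI_2(n,r,l)$ is a group. So it remains to show that, for $l\ge7$, it contains every element of weight $2r$ in the ideal $\eps\,\Q[\delta,\eps]$.

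Let $S$ be a K3 surface, and let $V_0$ be a rank $3$ bundle on the $6$-sphere with $\Ch_3(V_0)\ne0$. Let $M$ have torsion $p_1$. For $0\le i\le2$, let $N$ be the product of the $6$-sphere, $i$ copies of $S$, and $M$. On $N$, let $V$ be the sum of $V_0$, the complex tangent bundles of the copies of $S$, and a trivial bundle of rank $l-3-2i$. Since $c_1(V)=0$, the pair
$$(Z,E)=(\CP^1\times N,\ \cO(\rho)\boxtimes V)$$
is admissible for every $\rho\in\Q$.

Let $a$ be the hyperplane class of $\CP^1$, and let $y_j$ now denote the roots of $V$. The only nonzero odd power sum of the $y_j$ is $\sum y_j^3=6\,\Ch_3(V_0)$. The even series $\log\psi_2(y)$ has $y^4$-coefficient $-\eps/12$. Since $a^2=0$, we get
$$\prod_j\psi_2(y_j+\rho a)=\big(1-2\rho\,\eps\,a\,\Ch_3(V_0)\big)\prod_j\psi_2(y_j).$$
Also $PEll_2(S,TS)=\frac\delta3\int_Sp_1=-16\delta$. Therefore
$$PEll_2(Z,E)=-2\rho\Big(\int\Ch_3(V_0)\Big)\,\eps\,(-16\delta)^i\,W(M).$$
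By (\ref{E46}), the elements $1,\delta,\delta^2$ generate $\Q[\delta,\eps]$ over $\Q[E_4,E_6]$. So sums of these values fill the ideal.
\end{proof}

\begin{example}\label{ex}
We have $\cW_4=\Z E_4/32$ and $\cW_6=\Z E_6/64$. The first generator is the genus of $18[\CP^4]-25[\CP^2\times\CP^2]$, which has $p_1^2=0$ and $p_2=-45$. The identity
$$\frac\Delta{128}=\frac1{27}\Big(4\alpha^3-\frac{\beta^2}2\Big)$$
gives $\cW_{12}\cap\Q\Delta=\Z\,\Delta/128$, in place of $24\Z\Delta$ for string manifolds. The smallest pair in the proof of (ii) is $\CP^4$ with $E=\cO(3/2)^{\oplus2}\oplus\cO(1/2)^{\oplus2}$, and its genus is $9/16$.
\end{example}

\section{Lifts to elliptic cohomology}

In this section we construct the lifts and show that they are the best possible. We refer to \cite{DFHH} for $tmf$ and its periodic version $TMF$.

\subsection{Statement}
Let $R$ be a spectrum with given maps $\MF_k(\Q)\to\pi_{2k}R\otimes\Q$. For even $l$, a {\em lift of $PEll$ to $R$} is a map of spectra $\bM_{n,l}\to\Sigma^{2l}R$ which induces $PEll$ on $\pi_{4r}\otimes\Q$ for all $r\geq 0$. No multiplicativity is required. Lifts $\bM_{n,l}\to R$ of $PEll_2$ are defined in the same way, for all $l$, using $\Q[\delta,\eps]$. The natural candidate for their target is the $tmf$-algebra $TMF_0(2)$. It has
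$$\pi_*TMF_0(2)=\Z[\tfrac12][\delta,\eps,\Delta^{-1}],$$
and its formal group is that of the curve (\ref{cubic}); see \cite[\S1.3]{Be}.

An {\em elliptic spectrum} \cite{AHS} consists of an even periodic homotopy commutative ring spectrum $R$, an elliptic curve $C$ over $R_0=\pi_0R$, and an isomorphism between their formal groups. We take $C$ to be smooth. Modular forms map to $\pi_*R\otimes\Q$ by evaluation at $C$. We say that $R$ is {\em under $tmf$} if this evaluation is induced by a map $tmf\to R$. This holds for the spectra attached to affine \'etale charts of the moduli stack of elliptic curves, and for their localizations and completions.

\begin{theorem}\label{lift}
Let $n\ge1$.

(i) In every even rank, $PEll$ lifts to $L_K(tmf[1/2n])$. In every rank, $PEll_2$ lifts to $L_K(TMF_0(2)[1/n])$.

(ii) For no even rank and no prime $p$ does $PEll$ lift to $tmf_{(p)}$ or to $TMF_{(p)}$. For no rank and no odd prime $p$ does $PEll_2$ lift to $TMF_0(2)_{(p)}$.

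(iii) Let $(R,C)$ be an elliptic spectrum under $tmf$, with $R_0$ noetherian and torsion-free. Then $PEll$ lifts to $R$ in all even ranks if and only if $2n$ is invertible in $R_0$ and $C$ has no supersingular fibre. The necessity of these conditions does not require $R$ to be under $tmf$.
\end{theorem}

\subsection{Construction of the lifts}
Let $T'$ and $V$ be the universal bundles on $BString$ and $BU(l)$. Consider the map
$$BString\times BU(l)\longrightarrow BSO\times BG_{n,l},\qquad(T',V)\longmapsto(T'+V_\R-\R^{2l},\,V).$$
It pulls $\lambda$ back to $p_1(T')=0$, so it lifts to $\cB_{n,l}$. On Thom spectra we obtain
$$j:\bN_l=MString\wedge\Sigma^{2l}BU(l)^{-V}\longrightarrow\bM_{n,l}.$$

Both genera lift on $\bN_l$. The zero section of $V$ gives a map $BU(l)^{-V}\to\Sigma^\infty BU(l)_+\to S^0$, whose cohomology class is $c_l(V)$ times the Thom class. Smashing it with the string orientation gives
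\begin{equation}\label{N1}
\bN_l\longrightarrow\Sigma^{2l}tmf.
\end{equation}
Next, $X^{-1/2}$ is a coordinate on the formal group of (\ref{cubic}) over $\Z[\frac12][\delta,\eps]$, with exponential $f$. It defines a complex orientation of $TMF_0(2)$, and hence a Thom class $\Sigma^{2l}BU(l)^{-V}\to TMF_0(2)$ with character $\prod y_j/f(y_j)$. Multiplying by the string orientation gives
\begin{equation}\label{N2}
\bN_l\longrightarrow TMF_0(2).
\end{equation}
By (\ref{formula}), these two maps induce $PEll$ and $PEll_2$.

\begin{proposition}\label{Kequiv}
The map $j$ is a rational equivalence. If $R$ is $K$-local and $2n$ acts invertibly on $R$, then every map $\bN_l\to R$ extends along $j$, uniquely up to homotopy.
\end{proposition}

\begin{proof}
The first assertion follows from (\ref{ratB}). Let $p\nmid2n$ be prime. The composite of $j$ with $\bM_{n,l}\to MSO\wedge(BG_{n,l})_+$ is
$$\bN_l\longrightarrow MSO\wedge\Sigma^{2l}BU(l)^{-V}\simeq MSO\wedge BU(l)_+\longrightarrow MSO\wedge(BG_{n,l})_+ .$$
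The fibres $K(\Z,3)$ and $K(\Z/2,1)$ of $BString\to BSpin\to BSO$ have the mod $p$ $K$-homology of a point \cite{AH}. By the Serre spectral sequence and the Thom isomorphism, the first arrow is an isomorphism in mod $p$ $K$-homology. The last arrow is a mod $p$ equivalence since $p\nmid n$. So is $\bM_{n,l}\to MSO\wedge(BG_{n,l})_+$, by the proof of Lemma \ref{bordism}.

Hence the $K$-homology of the cofibre $\mathbf C$ of $j$ is a torsion group on which every prime $p\nmid2n$ acts invertibly. Thus $\mathbf C[1/2n]$ is $K$-acyclic, and $R^*(\mathbf C)=R^*(\mathbf C[1/2n])=0$.
\end{proof}

\subsection{The supersingular obstruction}
On the classifying space of a finite group, a rational null-homotopy of $p_1$ is unique. We show that a lift would therefore force a nontrivial root of unity to equal $1$.

\begin{proposition}\label{obstruction}
Let $(R,C)$ be an elliptic spectrum with $R_0$ noetherian and torsion-free. Suppose that a map $\phi:\bM_0\to R$ induces the Witten genus on rational homotopy groups. Then $2$ is invertible in $R_0$, and $C$ has no supersingular fibre.
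\end{proposition}

\begin{proof}
By Example \ref{ex}, $\Delta/2$ is the Witten genus of an element of $\pi_{24}\bM_0$. So the unit $\Delta(C)$ is divisible by $2$ in $\pi_*R$, and $2$ is invertible.

A unit in $\pi_2R$ gives a nowhere vanishing invariant differential on $C$. Choose an equation $Y^2=X^3+a_2X^2+a_4X+a_6$ for $C$ in which this differential is $dX/2Y$. The coordinate $u=-X/Y$ defines a complex orientation of $R$. Its exponential $u(x)$ is obtained by substituting $X=\wp(x)-a_2/3$ and $Y=\wp'(x)/2$. Here $\wp$ and $\sigma$ are formal series whose coefficients have been evaluated at $C$. Put
$$h(x)=\sigma(x)/u(x)\in(R_0\otimes\Q)[[x]].$$
Suppose that $C$ has a supersingular fibre at a prime $\mathfrak m$ of residue characteristic $p$.

{\em Step 1: an integral power series.} Let $\cB^U$ be the homotopy fibre of $\Ch_2:BU\to K(\Q,4)$, with universal bundle $\xi$ of rank zero. The bundle $-\xi_\R$ gives a map $\cB^U\to\cB_0$, and hence a map $(\cB^U)^\xi\to\bM_0$. The pullback of $\phi$ is the complex Thom class multiplied by a class $\mathcal H\in R^0(\cB^U)$. A map to a rational spectrum is determined by its effect on rational homotopy groups, so the character of $\phi$ is $\Wit(T)$ times the Thom class. Consequently the character of $\mathcal H$ is the multiplicative class of $\xi$ with characteristic series $h$. In particular, $\mathcal H$ restricts to $1$ on a point.

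On $\CP^\infty\times\CP^\infty$, with universal line bundles $L_1,L_2$, consider
$$\xi_0=(1-L_1)(1-L_2^p)-(1-L_1^p)(1-L_2).$$
It has rank zero and $\Ch_2(\xi_0)=0$, so its classifying map lifts to a map $g$ into $\cB^U$. The series $H=g^*\mathcal H\in R_0[[u_1,u_2]]$ satisfies
\begin{equation}\label{H}
H\big(u(x),u(y)\big)=\frac{h(x+py)\,h(px)\,h(y)}{h(x)\,h(py)\,h(px+y)}.
\end{equation}

The restriction of $\xi_0$ to $B\mu_p\times B\mu_p$ is zero. Hence the restriction of $g$ factors up to homotopy through the fibre $K(\Q,3)$ of $\cB^U\to BU$. It is therefore null-homotopic, and $H$ restricts to $1$. The $p$-series $[p](u_1)=pu_1+\cdots$ is not a zero divisor. So the Gysin sequences of the two circle bundles
$$B\mu_p\times B\mu_p\to B\mu_p\times\CP^\infty\to\CP^\infty\times\CP^\infty$$
show that
\begin{equation}\label{H1}
H\equiv1\mod\big([p](u_1),[p](u_2)\big).
\end{equation}

{\em Step 2: evaluation at torsion points.} Choose a minimal prime $\mathfrak q\subset\mathfrak m$. Since $R_0$ is torsion-free, $R_0/\mathfrak q$ has characteristic zero. The noetherian local domain $(R_0/\mathfrak q)_{\mathfrak m}$ is dominated by a discrete valuation ring. After completion and a finite extension, we obtain a map from $R_0$ to a complete discrete valuation ring $\mathfrak o$ with the following properties. Its fraction field $F$ has characteristic zero, all points of $C[p]$ are defined over $F$, and $C$ has good supersingular reduction.

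A supersingular curve has no point of order $p$, so $C[p]$ lies in the kernel of reduction. The coordinate $u$ identifies that kernel with the maximal ideal of $\mathfrak o$, equipped with the formal group law \cite[VII.2]{Si}. By (\ref{H1}),
\begin{equation}\label{H2}
H\big(u(P),u(Q)\big)=1\qquad\text{for all }P,Q\in C[p].
\end{equation}
Note also that $u$ is finite and nonzero at each nonzero point of $C[p]$.

{\em Step 3: the Legendre relation.} Let $F_0\subset F$ be the field generated by the $a_i$ and the coordinates of the points of $C[p]$. Embed $F_0$ in $\C$, and uniformize $C(\C)=\C/\Lambda$ by means of $dX/2Y$. Now $h$ is a meromorphic function on $\C$ with $h(0)=1$. It has no zero or pole on $\frac1p\Lambda$: the simple zeros of $\sigma$ and $u$ cancel on $\Lambda$, and the other points are covered by Step 2. By (\ref{quasi}),
\begin{equation}\label{hq}
h(z+\omega)=e^{\eta(\omega)z}\,h(z)\,h(\omega)\qquad(\omega\in\Lambda).
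\end{equation}

Under $x\mapsto x+\omega$, the quotients $h(x+py)/h(x)$ and $h(px)/h(px+y)$ are multiplied by $e^{p\eta(\omega)y}$ and $e^{-p\eta(\omega)y}$. So the right side of (\ref{H}) is $\Lambda$-periodic in $x$, and likewise in $y$. It is therefore a rational function $\widetilde H$ on $C\times C$. Its expansion at the origin has coefficients in $F_0$, so it is fixed by $\mathrm{Aut}(\C/F_0)$ and is defined over $F_0$.

Let $\omega_1,\omega_2$ be a basis of $\Lambda$, and put $P=\omega_1/p$ and $Q=\omega_2/p$. Then $\widetilde H$ is regular at $(P,Q)$. By (\ref{hq}) and the Legendre relation,
\begin{equation}\label{H3}
\widetilde H(P,Q)=\exp\Big(\frac{\eta(\omega_2)\omega_1-\eta(\omega_1)\omega_2}p\Big)=e^{\pm2\pi i/p}\ne1 .
\end{equation}

It remains to compare the two evaluations. The affine chart of $C$ with coordinates $u$ and $w=-1/Y$ contains the origin, $P$ and $Q$. Write $\widetilde H=a/b$, where $a,b$ are polynomials over $F_0$ in $u_1,w_1,u_2,w_2$ and $b(P,Q)\ne0$. The expansion $w(u)\in\mathfrak o[[u]]$ converges to $w$ on the kernel of reduction \cite[IV.1, VII.2]{Si}. Substituting it gives an identity $bH=a$ in $\mathfrak o[[u_1,u_2]]\otimes_{\mathfrak o}F$, which can be evaluated at $(u(P),u(Q))$. Hence $H(u(P),u(Q))=\widetilde H(P,Q)$, and (\ref{H2}) contradicts (\ref{H3}).
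\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
(i) Compose (\ref{N1}) and (\ref{N2}) with the localization maps and apply Proposition \ref{Kequiv}. The extensions induce the required genera because $j$ is a rational equivalence.

(ii) We first show that a lift in any one rank gives a map $\phi:\bM_0\to R$ inducing the Witten genus. For $PEll_2$, use the map $\bM_0\to\bM_{n,l}$ defined by the trivial bundle. For $PEll$, the sum of the hyperplane bundles defines a map $\cB_0\times(\CP^1)^l\to\cB_{n,l}$. The top cell of $(\CP^1)^l$ splits off stably, so we get a map $\Sigma^{2l}\bM_0\to\bM_{n,l}$ which sends $M$ to $M\times(\CP^1)^l$. Its composite with the lift is $\Sigma^{2l}\phi$.

Supersingular curves exist in every characteristic $p$. Take an affine \'etale chart of the moduli stack through such a curve, small enough that the Hodge bundle is trivial on it. Let $R$ be the $p$-localization of the corresponding elliptic spectrum. Then $R_0$ is noetherian and torsion-free, and there are maps $tmf_{(p)}\to TMF_{(p)}\to R$. Proposition \ref{obstruction} excludes a lift to $R$, and hence to the other two spectra. For $TMF_0(2)_{(p)}$, use a chart of the stack of curves with a point of order two.

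(iii) Suppose that lifts exist in all even ranks. Proposition \ref{obstruction} shows that $2$ is invertible and that there is no supersingular fibre. By Theorem \ref{range}(ii), $1/n$ is a value of $PEll$ in weight zero, so $1/n\in R_0$.

Conversely, assume these conditions. By \cite[Theorem 4.8]{Bo}, a spectrum is $K$-local if, for every prime $p$, the Adams self-map of the Moore spectrum acts bijectively on its mod $p$ homotopy groups. For $R$ these groups vanish when $p=2$. For odd $p$ they are $\pi_*R/p$, and the Adams map acts as multiplication by $v_1$, which is the Hasse invariant of $C$ up to a unit. This is invertible modulo $p$, since no fibre is supersingular. So $R$ is $K$-local, and Proposition \ref{Kequiv} applies to the composite of (\ref{N1}) with $tmf\to R$.
\end{proof}

\begin{remark}
The obstruction is caused by the rational coefficients in (\ref{adm}). The class $\lambda$ is defined over $\Z[1/2n]$, and one may replace $K(\Q,4)$ by $K(\Z[1/2n],4)$ in the definition of $\cB_{n,l}$. Then $BString\times BU(l)\to\cB_{n,l}$ is a map of fibrations covering $BSpin\times BU(l)\to BSO\times BG_{n,l}$, and it is a $\Z[1/2n]$-homology isomorphism on both base and fibre. So $j$ becomes an equivalence after inverting $2n$. Under this stronger hypothesis, (\ref{N1}) and (\ref{N2}) give lifts to $tmf[1/2n]$ and $TMF_0(2)[1/n]$ without $K$-localization.
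\end{remark}

\section*{Appendix. Elliptic functions and modular forms}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The following facts are classical; see \cite{HBJ,Z}.

Let $q=e^{2\pi i\tau}$. Let $E_2,E_4,E_6$ be the Eisenstein series with constant term $1$, and put $\Delta=(E_4^3-E_6^2)/1728$. For a subring $A\subset\Q$, let $\MF_k(A)$ be the group of modular forms of weight $k$ over $SL(2,\Z)$ with Fourier coefficients in $A$. The $A$-algebra $\MF_*(A)$ is generated by $E_4,E_6,\Delta$.

The Weierstrass functions of a lattice $\Lambda=\Z\omega_1+\Z\omega_2$ satisfy
$$\wp=-(\log\sigma)'',\qquad(\wp')^2=4\wp^3-g_2\wp-g_3,$$
and their expansions at $0$ have coefficients in $\Q[g_2,g_3]$. There is a homomorphism $\eta:\Lambda\to\C$ such that
\begin{equation}\label{quasi}
\sigma(z+\omega)=\pm e^{\eta(\omega)(z+\omega/2)}\sigma(z),
\end{equation}
where the sign depends only on $\omega$. The Legendre relation is $\eta(\omega_2)\omega_1-\eta(\omega_1)\omega_2=\pm2\pi i$. Except in the proof of Proposition \ref{obstruction}, we take $\Lambda=2\pi i(\Z+\Z\tau)$, so that $g_2=E_4/12$ and $g_3=-E_6/216$.

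The theta quotients used in (\ref{def}) are
\begin{align*}
\psi(x)&=(e^{x/2}-e^{-x/2})\prod_{m\ge1}\frac{(1-q^me^x)(1-q^me^{-x})}{(1-q^m)^2}=e^{E_2x^2/24}\sigma(x),\\
\psi_2(x)&=\prod_{m\ge1}\frac{(1-q^{m-1/2}e^x)(1-q^{m-1/2}e^{-x})}{(1-q^{m-1/2})^2}.
\end{align*}
The odd function $f=\psi/\psi_2$ satisfies
\begin{equation}\label{jacobi}
(f')^2=1-2\delta f^2+\eps f^4,\qquad\delta=-\tfrac18-3q^{1/2}+\cdots,\qquad\eps=q^{1/2}+\cdots .
\end{equation}
Here $8\delta$ and $\eps$ are modular forms over $\Gamma^0(2)$, of weights $2$ and $4$, with integral coefficients. The ring of modular forms over $\Gamma^0(2)$ with coefficients in $A$ is $A[8\delta,\eps]$.

The functions $X=f^{-2}=\wp+2\delta/3$ and $Y=\wp'/2$ satisfy
\begin{equation}\label{cubic}
Y^2=X^3-2\delta X^2+\eps X .
\end{equation}
Comparison with the Weierstrass equation gives
\begin{equation}\label{E46}
E_4=64\delta^2-48\eps,\qquad E_6=-512\delta^3+576\delta\eps,\qquad\Delta=64\eps^2(\delta^2-\eps).
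\end{equation}
Finally, $\log\psi_2=E_2x^2/24+\log(\sigma/x)+\frac12\log(x^2X)$. So the coefficient of $x^4$ in $\log\psi_2$ is
$$-\frac{E_4}{2880}+\frac{E_4}{480}-\frac{\delta^2}9=-\frac\eps{12}.$$

\end{document}
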